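\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title[Epsilon regularity via a continuity argument]{Epsilon regularity for the Navier-Stokes equations via a continuity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the one-scale $L^4$ epsilon regularity theorem of Albritton, Barker and Prange. We select a parabolic cylinder on whose boundary layers the velocity is small, and then bound a weighted supremum of the vorticity by continuity in time. No energy estimate, pressure estimate or Stokes theory is needed.
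\end{abstract}

\maketitle

\section{Introduction}

A one-scale epsilon regularity criterion says that a solution of the three-dimensional Navier-Stokes equations which is small in an integral norm on one parabolic cylinder is bounded on a smaller cylinder. The norm is supercritical, so its smallness is lost on zooming in. The proofs that we know of overcome this in one of two ways:
\begin{itemize}
\item by carrying the local energy inequality through infinitely many scales or levels, using induction \cite{CKN}, compactness \cite{Lin,LS} or De Giorgi's method \cite{Vasseur}, and using in addition a local projection when nothing is assumed on the pressure \cite{Wolf,WWZ,Kwon};
\item by slicing and comparing with a more regular solution, as in the work of Struwe \cite{Struwe} on the stationary system and of Albritton, Barker and Prange \cite{ABP} on the non-stationary one (see \cite{Li} for a recent adaptation near the boundary).
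\end{itemize}
The work closest to ours is \cite{ABP}. Its authors select a sphere and a time on which the velocity is small in $L^4$. They lift these rough data by the theory of very weak solutions to the Stokes system and construct a Navier-Stokes solution in $L^4_tL^6_x$ by a fixed point argument. They identify it with the given solution by weak-strong uniqueness, and finish with a Lady\v{z}enskaja-Prodi-Serrin argument and Serrin's bootstrap.

We reprove their epsilon regularity theorem, keeping the idea of slicing and removing all the later steps. The change is to require smallness on \emph{every boundary layer} of a cylinder, instead of on its boundary. This gives scale-invariant smallness near each interior point, at the scale of its distance to the boundary, and one scale per point turns out to be enough. Our proofs use only integration by parts, H\"older's inequality and the fundamental solutions of the Laplace and heat equations.

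Throughout, $Q_\rho=B_\rho(0)\times(-\rho^2,0)$, and $U$ is a vector field satisfying
\begin{equation}\label{e.nse}
U\in C^\infty(Q_1),\qquad \partial_tU-\Delta U+U\cdot\nabla U+\nabla P=0,\quad \nabla\cdot U=0\quad\mbox{in }Q_1
\end{equation}
for some distribution $P$. The cylinder $Q_1$ is open, so no regularity is assumed as $t\uparrow0$. We write $\omega=\nabla\times U$. Everything rests on the following estimate.

\begin{theorema}[weighted bound for the vorticity]\label{th.weighted}
There are universal constants $\bar\kappa\in(0,1)$ and $C$ with the following property. Let $U$ satisfy \eqref{e.nse}, let $0<R<1$ and $0<\kappa<\bar\kappa$, and suppose that
\begin{equation}\label{e.layers}
\int_{Q_R\setminus Q_{R-\delta}}|U|^4\,dxdt\leq\kappa^4\delta\qquad\mbox{for all }\delta>0.
\end{equation}
Then
\begin{equation}\label{e.weighted}
d^2|\omega|\leq C\kappa\quad\mbox{in }Q_R,\qquad\mbox{where}\quad d(x,t):=R-\max\big(|x|,\sqrt{-t}\big).
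\end{equation}
\end{theorema}

If $U$ is small in $L^4(Q_1)$, a radius satisfying \eqref{e.layers} is found by minimizing a function of one variable. This yields the main result.

\begin{theorema}[epsilon regularity]\label{th.epreg}
There are universal constants $\bar\ep\in(0,1)$ and $C$ with the following property. Let $U$ satisfy \eqref{e.nse}, let $0<\ep<\bar\ep$, and suppose that $\|U\|_{L^4(Q_1)}\leq\ep$. Then
\begin{equation}\label{e.vort}
\|\omega\|_{L^\infty(Q_{1/2})}\leq C\ep.
\end{equation}
If moreover $\sup_{-1<t<0}\|U(\cdot,t)\|_{L^2(B_1)}\leq M<\infty$, then
\begin{equation}\label{e.vel}
\|U\|_{L^\infty(Q_{1/4})}\leq C(\ep+M).
\end{equation}
\end{theorema}

\begin{remark}[relation to \cite{ABP}]
Theorem \ref{th.epreg} contains \cite[Theorem B]{ABP} in full. The solutions considered there are assumed smooth in $B_1\times(-1,T)$ for every $T\in(-1,0)$, so they satisfy \eqref{e.nse}, and their energy bound includes our hypothesis involving $M$. The threshold $\bar\ep$ does not depend on $M$, and \eqref{e.vel} is their quantitative statement with the polynomial $C(\ep+M)$. Their qualitative statement follows by taking any $\ep$ with $\|U\|_{L^4(Q_1)}<\ep<\bar\ep$. We do not need their bound on $\|\nabla U\|_{L^2(Q_1)}$. The weak-strong uniqueness theorems which serve as tools in \cite{ABP} are neither used nor reproved here.
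\end{remark}

\begin{remark}[origin of the ingredients]
Slicing, and the observation that it makes $L^4$ the natural space, come from \cite{Struwe,ABP}; pigeonholing over nested layers is also used by Lei and Ren \cite{LeiRen}. Our choice of radius is a form of F.~Riesz's rising sun argument \cite{Riesz}. The two representation formulas in Section \ref{sec.prelim} are localized versions of those of Serrin \cite{Serrin}; see \cite{CGPS} for a recent discussion. Maximizing a quantity weighted by the distance to the boundary is a standard device for harmonic maps \cite{Schoen,StruweHM}, where a monotonicity formula supplies smallness around the maximum point. What we have not found in the literature is the use of \eqref{e.layers} in place of such a formula.
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec.prelim} contains two pointwise estimates. Theorem \ref{th.weighted} is proved in Section \ref{sec.weighted}, and Theorem \ref{th.epreg} is deduced from it in Section \ref{sec.proof}.

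\subsection*{Notations}
For $z=(x,t)$ and $r>0$ we set $Q_r(z)=B_r(x)\times(t-r^2,t)$. By convention $Q_\rho=\emptyset$ for $\rho\leq0$. The letter $C$ stands for a universal constant whose value may vary, while $C_1$ and $C_*$ are fixed.

\section{Preliminaries}\label{sec.prelim}

Since $\nabla\cdot U=0$ and $U\cdot\nabla U=\frac12\nabla|U|^2-U\times\omega$, a solution of \eqref{e.nse} satisfies, in the classical sense,
\begin{equation}\label{e.system}
-\Delta U=\nabla\times\omega,\qquad \partial_t\omega-\Delta\omega=\nabla\times(U\times\omega).
\end{equation}
We test each equation against a truncated fundamental solution. We use repeatedly that $\int\phi\,\nabla\times V=-\int\nabla\phi\times V$ for $V$ smooth and $\phi\in W^{1,1}(\R^3)$ with compact support.

\begin{lemma}[local Biot-Savart estimate]\label{lem.BS}
Let $V$ be smooth and divergence-free near $\overline{B_r(x)}$. Then
\begin{equation*}
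|V(x)|\leq C\big(r\|\nabla\times V\|_{L^\infty(B_r(x))}+r^{-3}\|V\|_{L^1(B_r(x))}\big).
\end{equation*}
\end{lemma}

\begin{proof}
By translation and dilation, take $x=0$ and $r=1$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and let $G(y)=\chi(y)/(4\pi|y|)$. Then $G\in W^{1,1}(\R^3)$ and $-\Delta G=\delta_0+g$ with $g\in C_c^\infty(B_1)$. As $-\Delta V=\nabla\times(\nabla\times V)$,
\begin{equation*}
V(0)+\int gV\,dy=-\int G\,\Delta V\,dy=-\int\nabla G\times(\nabla\times V)\,dy,
\end{equation*}
and the estimate follows.
\end{proof}

\begin{lemma}[pointwise estimate for the vorticity]\label{lem.heat}
Let $U$ satisfy \eqref{e.nse} and let $\overline{Q_r(z)}\subset Q_1$. Set
\begin{equation*}
A:=r^2\|\omega\|_{L^\infty(Q_r(z))},\qquad E:=r^{-1/4}\|U\|_{L^4(Q_r(z))}.
\end{equation*}
Then, for a universal constant $C_1\geq1$,
\begin{equation*}
r^2|\omega(z)|\leq C_1\big(E+AE+A^2\big).
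\end{equation*}
\end{lemma}

\begin{proof}
Write $z=(x,t)$. Replacing $U$ by $rU(x+ry,t+r^2s)$ preserves \eqref{e.system}, $A$ and $E$. We may therefore assume that $z=(0,0)$, $r=1$, and that $U$ is smooth near $\overline{Q_1}$.

Fix $\zeta\in C_c^\infty(B_{1/2}\times(-1,1))$ equal to $1$ near $(0,0)$. For $-1<s<0$, let
\begin{equation*}
\Phi(y,s):=\zeta(y,s)\,(4\pi|s|)^{-3/2}e^{-|y|^2/(4|s|)},\qquad h:=\partial_s\Phi+\Delta\Phi.
\end{equation*}
The Gaussian solves the backward heat equation, so $h$ vanishes near $(0,0)$. Away from $(0,0)$ all derivatives of the Gaussian are bounded. Thus $|\nabla h|\leq C$. Direct computation also gives $\|\nabla\Phi(\cdot,s)\|_{L^1}\leq C|s|^{-1/2}$. By \eqref{e.system} and integration by parts,
\begin{equation*}
\frac{d}{ds}\int\Phi\,\omega\,dy
=\int\big(h\,\omega+\Phi\,\nabla\times(U\times\omega)\big)\,dy
=-\int\big(\nabla h\times U+\nabla\Phi\times(U\times\omega)\big)\,dy.
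\end{equation*}
The integral $\int\Phi\,\omega\,dy$ vanishes for $s$ near $-1$ and tends to $\omega(0,0)$ as $s\uparrow0$. Hence
\begin{equation*}
|\omega(0,0)|\leq C\|U\|_{L^1(Q_1)}+CA\int_{-1}^0|s|^{-1/2}\|U(\cdot,s)\|_{L^\infty(B_{1/2})}\,ds.
\end{equation*}
Lemma \ref{lem.BS}, on balls of radius $\frac12$, gives
\begin{equation*}
\|U(\cdot,s)\|_{L^\infty(B_{1/2})}\leq C\big(A+\|U(\cdot,s)\|_{L^4(B_1)}\big).
\end{equation*}
Since $|s|^{-1/2}\in L^{4/3}(-1,0)$, H\"older's inequality now yields $|\omega(0,0)|\leq CE+CA(A+E)$.
\end{proof}

\section{Proof of the weighted bound for the vorticity}\label{sec.weighted}

Assume \eqref{e.layers} with $0<\kappa<1$. For $-R^2\leq T<0$, define
\begin{equation*}
K(T):=\max_{\overline{B_R}\times[-R^2,T]}d^2|\omega|.
\end{equation*}
Because $R<1$ and $T<0$, this is the maximum of a continuous function over a compact subset of $Q_1$. So $K$ is finite and, by uniform continuity, continuous on $[-R^2,0)$. The weight $d$ vanishes when $|x|=R$ or $t=-R^2$. In particular, $K(-R^2)=0$.

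\medskip

\noindent{\bf Step 1: a quadratic inequality for $K$.}\\
Let $z=(x,t)\in Q_R$ with $t\leq T$, and set $r:=d(z)/2$. If $(y,s)\in\overline{Q_r(z)}$, then $|y-x|\leq r$ and $0\leq\sqrt{-s}-\sqrt{-t}\leq\sqrt{t-s}\leq r$, so that $|d(y,s)-d(z)|\leq r$. Thus
\begin{equation*}
r\leq d\leq3r\quad\mbox{on }\overline{Q_r(z)},\qquad\mbox{and hence}\qquad\overline{Q_r(z)}\subset Q_R\setminus Q_{R-3r}.
\end{equation*}
We apply Lemma \ref{lem.heat} on $Q_r(z)$. All times in this cylinder precede $T$ and $d\geq r$ there, so $A\leq K(T)$. By \eqref{e.layers} with $\delta=3r$, we have $E^4\leq3\kappa^4$, so $E\leq2\kappa$. Therefore
\begin{equation*}
d(z)^2|\omega(z)|=4r^2|\omega(z)|\leq4C_1\big(2\kappa+2\kappa K(T)+K(T)^2\big).
\end{equation*}
We take the supremum over $z$ and use $2\kappa K\leq\kappa+K^2$. With $C_*:=12C_1$, this gives
\begin{equation}\label{e.quadratic}
K(T)\leq C_*\big(\kappa+K(T)^2\big)\qquad\mbox{for all }T\in[-R^2,0).
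\end{equation}

\medskip

\noindent{\bf Step 2: continuity in time.}\\
Set $\bar\kappa:=1/(4C_*^2)$ and let $\kappa<\bar\kappa$. If $K(T)=2C_*\kappa$ for some $T$, then \eqref{e.quadratic} gives $2C_*\kappa\leq C_*\kappa+4C_*^3\kappa^2$, that is $\kappa\geq\bar\kappa$, a contradiction. Since $K$ is continuous and starts from $0$, it follows that $K<2C_*\kappa$ on $[-R^2,0)$. This is \eqref{e.weighted}, and Theorem \ref{th.weighted} is proved.\qed

\section{Proof of the epsilon regularity result}\label{sec.proof}

Set $\bar\ep:=\bar\kappa/2$. Let $\|U\|_{L^4(Q_1)}\leq\ep$ with $0<\ep<\bar\ep$, and put $\kappa:=2\ep$.

\medskip

\noindent{\bf Step 1: selecting the cylinder.}\\
The function
\begin{equation*}
f(\rho):=\int_{Q_\rho}|U|^4\,dxdt-\kappa^4\rho,\qquad-\infty<\rho\leq\tfrac78,
\end{equation*}
is continuous and tends to $+\infty$ as $\rho\to-\infty$. Let $R$ be a point at which it attains its minimum. Then
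\begin{equation*}
-\kappa^4R\leq f(R)\leq f(\tfrac78)\leq\ep^4-\tfrac78\kappa^4\leq-\tfrac34\kappa^4,
\end{equation*}
so $\frac34\leq R\leq\frac78$. For every $\delta>0$ we have $f(R)\leq f(R-\delta)$, which is exactly \eqref{e.layers}.

\medskip

\noindent{\bf Step 2: bounding the vorticity and the velocity.}\\
Theorem \ref{th.weighted} gives $d^2|\omega|\leq C\ep$ in $Q_R$. Since $d\geq\frac14$ on $Q_{1/2}$, we obtain \eqref{e.vort}. For $(x,t)\in Q_{1/4}$, Lemma \ref{lem.BS} on $B_{1/4}(x)\subset B_{1/2}$ then yields
\begin{equation*}
|U(x,t)|\leq C\big(\ep+\|U(\cdot,t)\|_{L^1(B_{1/2})}\big)\leq C(\ep+M).
\end{equation*}
This is \eqref{e.vel}, and Theorem \ref{th.epreg} is proved.\qed

\begin{remark}[on the hypotheses]
Smoothness before the final time, which is also a hypothesis of \cite[Theorem B]{ABP}, is what makes $K$ finite and continuous. The exponent $4$ enters through scaling: slicing gains one power of $r$, and $r^{p-5}\int_{Q_r}|U|^p$ is the scale-invariant quantity. Our argument therefore does not recover the criteria of \cite{CKN,Wolf,WWZ,Kwon}, which allow smaller exponents and solutions not known to be smooth, and which rely on a local energy inequality.
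\end{remark}

\begin{remark}[on the dependence on $M$]
Linear growth in $M$ in \eqref{e.vel} cannot be improved. Following Serrin \cite{Serrin}, take $U=a(t)e_1$ and $P=-a'(t)x_1$ with $a\in C_c^\infty(-\frac1{16},0)$. The $L^4$ norm of $a$ can be arbitrarily small while $\sup|a|$ is arbitrarily large, and both $M$ and $\|U\|_{L^\infty(Q_{1/4})}$ are comparable to $\sup|a|$.
\end{remark}

\begin{remark}[other dimensions]
Both theorems hold in $\R^n$, $n\geq2$, with the exponent $4$ replaced by $n+1$ and with constants depending on $n$. For $\omega_{ij}=\partial_iU_j-\partial_jU_i$, the system \eqref{e.system} becomes
\begin{equation*}
\Delta U_j=\partial_i\omega_{ij},\qquad(\partial_t-\Delta)\omega_{ij}=\partial_j(U_k\omega_{ki})-\partial_i(U_k\omega_{kj}).
\end{equation*}
In Section \ref{sec.prelim} one uses the $n$-dimensional fundamental solutions, writes $r^{-n}$ for $r^{-3}$, takes $E=r^{-1/(n+1)}\|U\|_{L^{n+1}(Q_r(z))}$, and notes that $|s|^{-1/2}\in L^{(n+1)/n}(-1,0)$. In Sections \ref{sec.weighted} and \ref{sec.proof} only the exponent changes.
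\end{remark}

\end{document}
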